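# A short proof of the Cohen–Liu theorem on Brauer algebras of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Liu proved that the Brauer algebra of type $\mathrm B_n$ is isomorphic to the span of the symmetric monomials in the Brauer algebra of type $\mathrm D_{n+1}$, and they computed its rank. We prove this directly from the presentations, using two elementary lemmas and one explicit matrix representation. The proof needs no root systems and no prior knowledge of the algebra of type D, whose rank comes out as a by-product.

## 1. Introduction

### The theorem

All monoids below contain a central unit $\delta$. The *Brauer monoid of a graph* is generated by $\delta^{\pm1}$ and elements $R_i,E_i$, one pair for each node, subject to:

- **(S1)** $R_i^2=1$, $\;R_iE_i=E_iR_i=E_i$, $\;E_i^2=\delta E_i$.
- **(S2)** $R_i,E_i$ commute with $R_j,E_j$ if $i,j$ are distinct and not adjacent.
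- **(S3)** $R_iR_jR_i=R_jR_iR_j$, $\;R_iE_jR_i=R_jE_iR_j$, $\;R_jR_iE_j=E_iE_j$ if $i,j$ are adjacent.

Let $N$ be the Brauer monoid of $\mathrm D_{n+1}$. This graph is the path $3,4,\dots,n+1$ with two further nodes $1,2$ joined to $3$. Let $\sigma$ be the automorphism of $N$ that exchanges the nodes $1$ and $2$, and let $N^\sigma$ be its fixed submonoid.

The Brauer monoid $M$ of type $\mathrm B_n$ is generated by $\delta^{\pm1}$ and $r_i,e_i$ for $0\le i<n$. The generators with $i\geq1$ satisfy (S1)–(S3) for the path $1,\dots,n-1$. Those with $i\ge2$ commute with $r_0$ and $e_0$. The remaining relations are:

- **(B1)** $r_0^2=1$, $\;r_0e_0=e_0r_0=e_0$, $\;e_0^2=\delta^2e_0$.
- **(B2)** $e_0r_1e_0=e_0e_1e_0=\delta e_0$.
- **(B3)** $r_0r_1e_0=r_1e_0$, $\;e_0r_1r_0=e_0r_1$, $\;e_0e_1r_0=e_0e_1$.
- **(B4)** $r_0r_1r_0$ commutes with $r_1$ and $e_1$.
- **(B5)** $r_0e_1r_0e_1=e_1e_0e_1$.

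These are the relations of [CL]. Each equates two monomials, so the $\mathbb Z[\delta^{\pm1}]$-algebras of [CL] are the monoid rings
$$\mathrm{Br}(\mathrm B_n)=\mathbb Z[M],\qquad \mathrm{Br}(\mathrm D_{n+1})=\mathbb Z[N],\qquad \mathrm{SBr}(\mathrm D_{n+1})=\mathbb Z[N^\sigma].$$
As in [CL], write $m!!=1\cdot3\cdots(2m-1)$.

**Theorem** ([CL, Theorem 1.1]). *For every $n\ge1$, the assignment*
$$\phi(r_0)=R_1R_2,\quad \phi(e_0)=E_1E_2,\quad \phi(r_i)=R_{i+2},\quad \phi(e_i)=E_{i+2}\quad(0<i<n)$$
*defines a $\mathbb Z[\delta^{\pm1}]$-algebra isomorphism $\mathrm{Br}(\mathrm B_n)\to\mathrm{SBr}(\mathrm D_{n+1})$. Both algebras are free of rank*
$$f(n)=2^{n+1}\,n!!-2^n\,n!+(n+1)!!-(n+1)!.$$

### Earlier work

Cohen, Frenk and Wales [CFW] determined the ranks of the simply laced Brauer algebras of finite type. Building on this, Cohen, Gijsbers and Wales [CGW] identified $\mathrm{Br}(\mathrm D_{n+1})$ with an algebra of decorated diagrams. Cohen, Liu and Yu [CLY] treated type C, which includes the case $n=2$ of the theorem.

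The only earlier proof of the full theorem that I know is that of [CL]. It obtains surjectivity from the theorem of [CGW] by an induction on diagrams. For injectivity it classifies admissible root sets and introduces six families of normal forms with their stabilizers. It then proves closure under multiplication in eight lemmas of case analysis, and sums the sizes of the families.

Recently Liu and Luan [LL] showed, over $\mathbb C$, that the ideal generated by $e_0$ is isomorphic to an ideal of the classical Brauer algebra. They also described the quotient by two-colour diagram algebras. They deduce these facts from the basis and normal forms of [CL].

### What is new

The contribution is the proof. It uses the same division into an ideal and its complement as [LL], but derives it from the relations, so that it can be used to prove the theorem.

1. Lemma 2 identifies both $Me_0M$ and $NE_1E_2N$ with the non-invertible part of the classical Brauer monoid. This replaces five of the six families of normal forms.
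2. Lemmas 5 and 6 describe all other elements, in both monoids, as orbits of classical diagrams under an elementary abelian $2$-group. Injectivity, surjectivity and the rank are then read off from the stabilizers.

The only outside facts used are the Coxeter presentation of the symmetric group and the associativity of Brauer's diagram product. Even the presentation of the classical Brauer monoid is proved along the way.

Several ingredients are familiar. Facts (D2) and (D3) below are standard in the Jones basic construction for Brauer algebras [W, GG]. The use of local units in Lemma 2 is borrowed from Morita theory; compare [La]. The representation in Lemma 6 extends Brauer's tensor representation [Br] for a hyperbolic plane. The identities (1)–(3) appear in [CFW, CLY] and are reproved here.

### The case $n=1$

Here $M=\delta^{\mathbb Z}\{1,r_0,e_0\}$. The monoid $N$ consists of the elements $\delta^jxy$ with $x\in\{1,R_1,E_1\}$ and $y\in\{1,R_2,E_2\}$. These are distinct, as one sees by placing two Brauer diagrams on two strands side by side. Thus $N^\sigma=\delta^{\mathbb Z}\{1,R_1R_2,E_1E_2\}$, and the theorem holds with $f(1)=3$.

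From now on $n\ge2$.

## 2. Relations and diagrams

### The homomorphism $\phi$

Let $i,j$ be adjacent nodes of a graph. By (S3), conjugation by $R_iR_j$ carries $R_i,E_i$ to $R_j,E_j$. Hence
$$E_iE_j=R_jR_iE_j=E_iR_jR_i. \tag{1}$$
In particular, reversing words respects (S1)–(S3). We also have
$$R_iR_jE_i=E_jE_i,\qquad R_iE_jE_i=R_jE_i,\qquad E_iR_jE_i=E_iE_jE_i=E_i. \tag{2}$$
The first two identities restate the last relation of (S3). The third follows from (1):
$$E_iR_jE_i=E_iR_jR_iE_i=E_iE_jE_i=E_iE_jR_iR_j=E_i.$$

**Lemma 1.** *The formulas for $\phi$ define a homomorphism $M\to N^\sigma$.*

*Proof.* Put $r=R_1R_2$ and $z=E_1E_2$. The images of all generators are fixed by $\sigma$, and only (B2)–(B5) need checking.

For $c\in\{R_3,E_3\}$, (2) gives $zcz=E_2(E_1cE_1)E_2=\delta z$. This is (B2).

By (2), left multiplication by either $R_1$ or $R_2$ exchanges $R_3z$ and $E_3z$. So $rcz=cz$, and by reversal $zcr=zc$. This gives (B3).

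Conjugation by $R_1R_3$ carries $R_1,E_1,R_2$ to $R_3,E_3,rR_3r$. Since $R_2$ commutes with $R_1$ and $E_1$, this gives (B4).

Finally, (1) gives $rE_3rE_3=r(E_3R_1R_3)(R_3R_2E_3)=rE_3zE_3=E_3zE_3$. This is (B5). ∎

We need just one derived relation in $M$:
$$r_0e_1e_0=e_1e_0. \tag{3}$$
To prove it, put $y=e_1e_0e_1$. Then $e_1r_0e_1=r_0y$ by (B5), and $yr_0=y$ by (B3). Hence
$$\delta y=e_1y=(e_1r_0e_1)r_0e_1=r_0ye_1=\delta r_0y.$$
Now multiply on the right by $e_0$ and use $ye_0=\delta e_1e_0$.

### Classical diagrams

A *diagram* on the columns $k,\dots,n$ is a partition of the top points $k,\dots,n$ and the bottom points $k',\dots,n'$ into pairs, called *strands*. A strand is a *cup* $\{i,j\}$, a *cap* $\{p',q'\}$, or a *through strand* $\{i,p'\}$. Cups and caps are called *horizontal*. There are $m!!$ diagrams on $m$ columns.

Let $\mathcal B[k,n]$ be the monoid of all $\delta^jd$, with $j\in\mathbb Z$ and $d$ a diagram. The product $ab$ stacks $a$ above $b$ and replaces each closed loop by $\delta$. Exchanging top and bottom gives an anti-automorphism $a\mapsto a^*$. Adding vertical strands on the left gives inclusions
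$$\mathcal A':=\mathcal B[2,n]\ \subset\ \mathcal A:=\mathcal B[1,n]\ \subset\ \mathcal B:=\mathcal B[0,n].$$

A permutation $w$ is identified with the diagram having strands $\{w(p),p'\}$. Let $h_{ij}$ have the cup $\{i,j\}$, the cap $\{i',j'\}$, and vertical strands elsewhere. Put $s_i=(i,i+1)$ and $h_i=h_{i,i+1}$. We use three facts.

**(D1)** *A diagram with set of cups $X$ equals $h_Xw$, where $h_X=\prod_{\{i,j\}\in X}h_{ij}$. Here $w$ is any permutation that carries the caps onto the cups and has $w(p)=i$ for each through strand $\{i,p'\}$.*

This is immediate from stacking. Note that $w$ may send any chosen cap to any chosen cup, in either order.

It follows that $\delta^{\pm1}$ and the $s_i,h_i$ generate, and that $aa^*a\in\delta^{\mathbb Z}a$ for all $a$. It also follows that the ideal
$$\mathcal S:=\mathcal Bh_0\mathcal B$$
consists of all $\delta^jd$ with $d$ not a permutation.

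**(D2)** $\mathcal A=\mathcal A'\{1,s_1,h_1\}\mathcal A'$.

Write a diagram of $\mathcal A$ as $h_Xw$. If $1$ is on no cup, then $h_X\in\mathcal A'$, and the permutation $w$ lies in $\mathcal A'\{1,s_1\}\mathcal A'$. If $1'$ is on no cap, apply $*$. Otherwise choose $w$ with $w(1)=1$. The diagram then lies in $h_{1j}\mathcal A'\subseteq\mathcal A'h_1\mathcal A'$ for some $j$.

**(D3)** *The maps $a\mapsto ah_0$ and $a\mapsto h_0a$ are bijections $\mathcal A\to\mathcal Bh_0$ and $\mathcal A\to h_0\mathcal B$.*

Indeed, for a diagram $a$ on the columns $1,\dots,n$, one obtains $ah_0$ by renaming the point $1'$ as $0$ and adding the cap $\{0',1'\}$. Each diagram with that cap arises exactly once. Apply $*$ for the second map.

## 3. The ideals

**Lemma 2.** *Let $P$ be a monoid generated by a copy of $\mathcal A$ and a set $Y$. Let $\pi:P\to\mathcal B$ be a homomorphism that is the identity on $\mathcal A$, and let $z\in P$ satisfy $\pi(z)\in\delta^{\mathbb Z}h_0$. Suppose that $Y\cup\{z\}$ centralizes $\mathcal A'$, and that*
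$$ycz\in\mathcal Az\quad\text{and}\quad zcy\in z\mathcal A\qquad\text{for all }y\in Y,\ c\in\{1,s_1,h_1\}. \tag{4}$$
*Then $\pi$ maps $PzP$ bijectively onto $\mathcal S$.*

*Proof.* Write $a\in\mathcal A$ as $a'ca''$ by (D2). For $y\in Y$ we get $yaz=a'(ycz)a''\in\mathcal Az$. Hence $Pz=\mathcal Az$, and symmetrically $zP=z\mathcal A$.

By (D3), $\pi$ is therefore injective on $Pz$ and on $zP$. Also by (D3), it maps $PzP=\mathcal Az\mathcal A$ onto $\mathcal Ah_0\mathcal A=\mathcal Bh_0\mathcal B=\mathcal S$.

Now let $x,x'\in PzP$ with $\pi(x)=\pi(x')$. For every $b\in P$, injectivity on $zP$ and $Pz$ gives $zbx=zbx'$ and $xbz=x'bz$. Thus
$$ux=ux'\quad\text{and}\quad xu=x'u\qquad\text{for all }u\in PzP. \tag{5}$$

Write $x=azb$ with $a,b\in\mathcal A$. The element $g=ah_0$ satisfies $gg^*g\in\delta^{\mathbb Z}g$. So for a suitable $j$, the element $u=\delta^jaza^*$ satisfies $\pi(uaz)=\pi(az)$. Injectivity on $Pz$ gives $uaz=az$, whence $ux=x$. Symmetrically, there is $v\in PzP$ with $x'v=x'$. By (5),
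$$x=ux=ux'=ux'v=uxv=xv=x'v=x'.\qquad∎$$

We apply the lemma three times. The first application recovers a classical fact.

**Corollary 3.** *The Brauer monoid $P$ of the path $0,1,\dots,n-1$ is isomorphic to $\mathcal B$ via $R_i\mapsto s_i$, $E_i\mapsto h_i$.*

*Proof.* The diagrams satisfy (S1)–(S3), so we have a homomorphism $P\to\mathcal B$. The statement is clear for a path with one node. By induction, the nodes $1,\dots,n-1$ generate a copy of $\mathcal A$ in $P$.

Apply Lemma 2 with $Y=\{R_0,E_0\}$ and $z=E_0$. Condition (4) holds by (S1), (2) and reversal. So $PE_0P$ maps bijectively onto $\mathcal S$.

All $E_i$ are conjugate to $E_0$, so every other element of $P$ is a power of $\delta$ times a word in the $R_i$. These elements map bijectively onto $\mathcal B\setminus\mathcal S$, by the Coxeter presentation of the symmetric group. ∎

Since $s_0$ and $h_0$ commute, there is a homomorphism $\pi:N\to\mathcal B$ with
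$$R_1,R_2\mapsto s_0,\qquad E_1,E_2\mapsto h_0,\qquad R_{i+2}\mapsto s_i,\qquad E_{i+2}\mapsto h_i\quad(i\ge1).$$
Corollary 3 gives homomorphisms
$$\mathcal B\to N,\quad s_i,h_i\mapsto R_{i+2},E_{i+2}\ \ (i\ge0),\qquad\qquad \mathcal A\to M,\quad s_i,h_i\mapsto r_i,e_i\ \ (i\ge1).$$
Following them by $\pi$ and $\pi\phi$, respectively, fixes every element. We may therefore regard $\mathcal B\subset N$ and $\mathcal A\subset M$. Then $\phi$ is the identity on $\mathcal A$. Put
$$I=Me_0M,\qquad J=NE_1E_2N.$$

**Corollary 4.** *The maps $\pi\phi:I\to\mathcal S$ and $\pi:J\to\mathcal S$ are bijections. Hence so is $\phi:I\to J$.*

*Proof.* For $M$, apply Lemma 2 with $Y=\{r_0,e_0\}$ and $z=e_0$. Condition (4) holds by (B1)–(B3) and (3).

For $N$, take $Y=\{R_1,E_1,R_2,E_2\}$ and $z=E_1E_2=E_2E_1$. Condition (4) holds by (S1), by (2) with $i\in\{1,2\}$ and $j=3$, and by reversal. ∎

## 4. Outside the ideals

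Let $k\in\{0,1\}$ and $\mathcal C=\mathcal B[k,n]$. Consider a monoid $L\supset\mathcal C$ with an element $t$ such that
$$t^2=1,\qquad t\text{ centralizes }\mathcal B[k+1,n],\qquad ts_kt\text{ commutes with }s_k\text{ and }h_k. \tag{6}$$
We need two instances.

- **Type B.** Take $k=1$, $L=M$ and $t=r_0$. The last condition in (6) is (B4).
- **Type D.** Take $k=0$ and the semidirect product $L=\widehat N=N\sqcup N\tau$, where $\tau^2=1$ and $\tau x\tau=\sigma(x)$ for $x\in N$. Take $t=\tau$. The last condition in (6) says that $R_1$ commutes with $R_2$ and $E_2$.

Put $t_i=wtw^{-1}$, where $w\in\mathcal C$ is any permutation with $w(k)=i$. By (6) this does not depend on $w$, and so $wt_iw^{-1}=t_{w(i)}$ for every permutation $w\in\mathcal C$.

The element $t_kt_{k+1}=(ts_kt)s_k$ commutes with $s_k$ and $h_k$. Commuting with $s_k$ means that $t_kt_{k+1}=t_{k+1}t_k$. Conjugating by permutations, we obtain:
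$$\text{the }t_i\text{ commute};\qquad h_{ij}\text{ commutes with }t_it_j\text{ and with every }t_l,\ l\ne i,j. \tag{7}$$

Let $G_k$ be the group of subsets of $\{k,\dots,n,k',\dots,n'\}$ under symmetric difference, written $+$. It acts on the set $L$ by
$$U\cdot x=\Big(\prod_{i\in U}t_i\Big)\,x\,\Big(\prod_{p'\in U}t_p\Big).$$
For $a\in\mathcal C$, let $K_k(a)\le G_k$ consist of the unions of strands of $a$ that use an even number of horizontal strands. If there are $m$ columns, then $|G_k|=2^{2m}$ and $a$ has $m$ strands. Hence
$$[G_k:K_k(a)]=\begin{cases}2^m&\text{if }a\text{ has no horizontal strand},\\ 2^{m+1}&\text{otherwise.}\end{cases} \tag{8}$$

**Lemma 5.** *Assume (6), and write $h=h_k$.*

1. *$K_k(a)$ fixes $a$, for every $a\in\mathcal C$.*
2. *The submonoid generated by $\mathcal C$ and $t$ is contained in $\Omega=(G_k\cdot\mathcal C)\cup L\,hth\,L$.*

*Proof.* (1) Write $a=\delta^lh_Xw$ as in (D1). If $\{i,p'\}$ is a through strand, then $t_i$ commutes with $h_X$ by (7). So
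$$t_ia=at_p. \tag{9}$$
If $\{i,j\}$ is any cup and $\{p',q'\}$ is any cap, choose $w$ with $w(p)=i$ and $w(q)=j$. Then $t_it_j$ commutes with $h_X$ by (7). So
$$t_it_ja=at_pt_q. \tag{10}$$
These sets $\{i,p'\}$ and $\{i,j,p',q'\}$ generate $K_k(a)$.

(2) The set $\Omega$ contains $1$. It is stable under $G_k$, and under left multiplication by $t$, by $\delta^{\pm1}$ and by permutations. All $h_i$ are conjugate to $h$, so it suffices to show that $h(U\cdot a)\in\Omega$ for $U\in G_k$ and $a\in\mathcal C$.

By (7), this element lies in the $G_k$-orbit of $ha$ or of $hta$. We have $ha\in\mathcal C$. For $hta$, look at the strand of $a$ that contains the top point $k$.

- If it is $\{k,p'\}$, then $hta=(ha)t_p$ by (9).
- If it is $\{k,j\}$ with $j>k+1$, pick a cap $\{p',q'\}$ of $a$. Then $hta=t_j(ha)t_pt_q$ by (10) and (7).
- If it is $\{k,k+1\}$, then $a\in h\mathcal C$, so $hta\in hthL$. ∎

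The next lemma shows that there are no further coincidences in type D.

**Lemma 6.** *Let $a,b\in\mathcal B$ and $U,V\in G_0$. In $\widehat N$ we have $U\cdot a\notin J$, and*
$$U\cdot a=V\cdot b\iff a=b\ \text{ and }\ U+V\in K_0(a).$$

*Proof.* We construct a representation $\rho$ of $\widehat N$ on $(\mathbb Q^2)^{\otimes(n+1)}$, with basis vectors $v_\epsilon$ indexed by sign vectors $\epsilon=(\epsilon_0,\dots,\epsilon_n)$.

A *state* of a diagram assigns signs to its points, equal at the two ends of each through strand and opposite at the two ends of each horizontal strand. Reading $+$ as up and $-$ as down, a state is an orientation of the strands. Let the $(\epsilon,\eta)$ entry of $\rho(d)$ be $1$ if $\epsilon$ on top and $\eta$ below form a state of $d$, and $0$ otherwise.

An entry of a matrix product counts the orientations of the stacked picture with given boundary signs. A closed loop has two orientations. So $\rho$ is a representation of $\mathcal B$, with $\rho(\delta)=2$.

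Let $Z$ be the operator $v_\epsilon\mapsto\epsilon_0v_\epsilon$, and set
$$\rho(\tau)=Z,\qquad\rho(R_1)=Z\rho(R_2)Z,\qquad\rho(E_1)=Z\rho(E_2)Z.$$
Since $Z$ is an involution commuting with $\rho(\mathcal A)$, the only relations of $\widehat N$ left to check are the commutations between nodes $1$ and $2$. The four operators involved act on the first two tensor factors. In the basis $v_{++},\,v_{--},\,v_{+-}+v_{-+},\,v_{+-}-v_{-+}$ they are
$$\begin{aligned}\rho(R_2)&=\operatorname{diag}(1,1,1,-1),&\rho(E_2)&=\operatorname{diag}(0,0,2,0),\\ \rho(R_1)&=\operatorname{diag}(1,1,-1,1),&\rho(E_1)&=\operatorname{diag}(0,0,0,2).\end{aligned}$$
They commute, so $\rho$ is a representation. Moreover $\rho(E_1E_2)=0$, so $\rho$ vanishes on $J$.

We have $\rho(t_i)v_\epsilon=\epsilon_iv_\epsilon$. Hence $\rho(U\cdot a)$ arises from $\rho(a)$ by multiplying the entry of each state by the product of its signs over $U$. In particular $\rho(U\cdot a)\neq0$, so $U\cdot a\notin J$.

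Suppose that $U\cdot a=V\cdot b$. Since $\pi\sigma=\pi$, we can extend $\pi$ to $\widehat N$ by $\pi(\tau)=1$. Applying it gives $a=b$. Then $W=U+V$ fixes $a$, so the product of the signs over $W$ is $1$ in every state of $a$.

Reversing the orientation of a single strand shows that $W$ contains both of its ends or neither. Thus $W$ is a union of strands. Each through strand in $W$ contributes $1$ to the product, and each horizontal strand contributes $-1$. Hence $W\in K_0(a)$.

The converse is Lemma 5(1). ∎

## 5. Proof of the theorem

Write $\circ$ for the action of $G_1$ on $M$. Keep $\cdot$ and $t_i$ for $\widehat N$.

We have $\phi(r_0)=R_1R_2=\tau s_0\tau s_0=\tau t_1$. So $\phi(wr_0w^{-1})=\tau t_{w(1)}$ for every permutation $w\in\mathcal A$. As $\tau=t_0$ commutes with $\mathcal A$ and with all $t_i$, it follows that
$$\phi(U\circ a)=\widetilde U\cdot a\qquad(U\in G_1,\ a\in\mathcal A), \tag{11}$$
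where $\widetilde U$ is whichever of $U$ and $U\cup\{0\}$ has even size.

**The complements of the ideals.** Every element of $M\setminus I$ lies in the submonoid generated by $\mathcal A$ and $r_0$. Also $e_1r_0e_1=r_0e_1e_0e_1\in I$. So Lemma 5(2) gives $M\setminus I\subseteq G_1\circ\mathcal A$. By (11) and Lemma 6, $\phi$ maps $G_1\circ\mathcal A$ outside $J=\phi(I)$. Hence
$$M\setminus I=G_1\circ\mathcal A,\qquad \phi(M\setminus I)\subseteq N^\sigma\setminus J.$$

Likewise, $\widehat N$ is generated by $\mathcal B$ and $\tau$, and $h_0\tau h_0=E_1E_2\tau$ generates the ideal $J\cup J\tau$. So Lemma 5(2) gives
$$N\setminus J\subseteq G_0\cdot\mathcal B.$$
By Corollary 4, it remains to show that $\phi:M\setminus I\to N^\sigma\setminus J$ is bijective, and to count.

**Injectivity.** Suppose that $\phi(U\circ a)=\phi(V\circ b)$. By (11) and Lemma 6, $a=b$ and $\widetilde U+\widetilde V\in K_0(a)$. This set omits $0'$. Since $\{0,0'\}$ is a strand of $a$, it omits $0$ as well. It therefore equals $U+V$ and lies in $K_1(a)$. By Lemma 5(1), $U\circ a=V\circ b$.

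This argument also shows that distinct elements $a\in\mathcal A$ lie in distinct $G_1$-orbits of $M$, with stabilizers exactly $K_1(a)$.

**Surjectivity.** Let $x=U\cdot a\in N^\sigma\setminus J$, with $U\in G_0$ and $a\in\mathcal B$. Then $\{0,0'\}\cdot x=\tau x\tau=x$, so $\{0,0'\}\in K_0(a)$ by Lemma 6. Thus $\{0,0'\}$ is a strand of $a$, which means that $a\in\mathcal A$.

Adding $\{0,0'\}$ to $U$ if necessary, we may assume that $0'\notin U$. Every $t_i$ lies in $N\tau$, while $x\in N$, so $|U|$ is even. By (11), $x=\phi\big((U\setminus\{0\})\circ a\big)$.

Thus $\phi:M\to N^\sigma$ is an isomorphism of monoids. It induces the required isomorphism of algebras.

**Rank.** Every element of $M$ is uniquely of the form $\delta^jx$, where $\pi\phi(x)$ is a diagram with no factor of $\delta$. These elements $x$ therefore form a $\mathbb Z[\delta^{\pm1}]$-basis of $\mathbb Z[M]$.

By Corollary 4, exactly $(n+1)!!-(n+1)!$ of them lie in $I$. The others form the $G_1$-orbits of the $n!!$ diagrams in $\mathcal A$. By (8), each of the $n!$ permutations has an orbit of size $2^n$, and every other diagram has an orbit of size $2^{n+1}$. The rank is
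$$2^n\,n!+2^{n+1}(n!!-n!)+(n+1)!!-(n+1)!=f(n).\qquad∎$$

**Remark.** The proof also shows that $N\setminus J$ consists of the elements $U\cdot a$ with $a\in\mathcal B$ and $|U|$ even. Put $m=n+1$. By Lemma 6, (8) and Corollary 4, $\mathrm{Br}(\mathrm D_m)$ is free of rank
$$2^{m-1}m!+2^m(m!!-m!)+(m!!-m!)=(2^m+1)\,m!!-(2^{m-1}+1)\,m!.$$
This recovers the type D rank formula of [CFW, Theorem 1.1].
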